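\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage[boxed]{algorithm2e}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ep}{\varepsilon}
\newcommand{\Rh}{\hat{R}}

\title{A short proof that online quantiles fit in
$O(\frac{1}{\ep}\log\frac{1}{\ep})$ words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A quantile summary keeps a small part of a stream of $t$ items and can produce
  an item within $\ep t$ of any requested rank.

  We give a short proof of the theorem of Felber and Ostrovsky that
  $O(\frac1\ep\log\frac1\ep)$ words suffice for a randomized comparison-based
  summary of a stream of unknown length, with failure probability
  $e^{-\mathrm{poly}(1/\ep)}$. Earlier proofs run several overlapping copies of
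  the Greenwald--Khanna summary and quote its analysis. Here a sampler feeds one
  sorted list, which has one merging rule and is never restarted. The only
  result the proof quotes is Hoeffding's inequality.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A quantile summary lets us estimate the median, or any other order statistic, of
a dataset that is too large to keep. We work in the cash register model, where
items are only added and their number is not announced, and in the comparison
model, where items can only be stored and compared.

Formally, a stream $x_1,x_2,\ldots$ over a totally ordered domain is fixed
independently of the algorithm's random choices, and $X_t$ denotes its first $t$
items. We break ties by arrival time, so all items are distinct. The \emph{rank}
$R(z,Z)$ is the number of items of $Z$ that are at most $z$. After any time $t$
the summary may be given a query $\rho\in\{1,\ldots,t\}$, and it should return
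$y\in X_t$ with $|R(y,X_t)-\rho|\le\ep t$.\footnote{For a real target $\phi t$
with $\phi\in(0,1]$, run the summary with $\ep/2$ and query the nearest
$\rho\in\{1,\ldots,t\}$. If $\ep t\ge2$, rounding costs less than $\ep t/2$.
Otherwise a successful answer has rank exactly $\rho$, which is the best
possible.} A word holds one item or one counter.

\subsection{Previous work}

Two earlier papers prove the bound we are after. Felber and Ostrovsky \cite{FO}
obtained it first, improving on the $O(\frac1\ep\log^{3/2}\frac1\ep)$ words of
Agarwal et al.\ \cite{ACHPWY}. Karnin, Lang, and Liberty \cite{KLL} then
obtained $O(\frac1\ep\log\log\frac1\delta)$ words for failure probability
$\delta$, which includes it. Both rely on the deterministic
$O(\frac1\ep\log\ep t)$ summary (GK) of Greenwald and Khanna \cite{GK}. We
compare their proofs with ours in section~\ref{sec:discussion}.

The GK bound is optimal for deterministic summaries \cite{CV}. Its proof was
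simplified and extended to weighted items by Assadi, Joshi, Prabhu, and Shah
\cite{AJPS}, and again by Gribelyuk, Sawettamalya, Wu, and Yu \cite{GSWY}.

Both of our components have predecessors. Our list is a pared-down variant of
the summary in \cite{GSWY}. We credit that paper with the ideas of merging an
entry into an older neighbor on either side and of bounding the space by a
potential that decays with age. (We describe its technique from memory, and use
none of its statements.) Drawing one weighted sample from each of a sequence of
growing blocks goes back to Manku, Rajagopalan, and Lindsay \cite{MRL}, and is
also used in \cite{KLL}.

\subsection{Our results}

We prove the theorem of \cite{FO} in the following form.

\begin{theorem}
  \label{thm:main}
  For all $\ep,\delta\in(0,1/2]$ there is a randomized online comparison-based
  summary that never uses more than
  $O\bigl(\frac1\ep\log\frac{\ln(2/\delta)}{\ep}\bigr)$ words and whose answer
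  $y$, for every stream, time $t$, and query $\rho$, satisfies
  \[
    P\bigl(|R(y,X_t)-\rho|>\ep t\bigr)\le\delta .
  \]
  In particular, for every constant $c\ge1$, failure probability $e^{-1/\ep^c}$
  is achieved with $O(\frac1\ep\log\frac1\ep)$ words.
\end{theorem}

Section~\ref{sec:simple} gives a deterministic summary for weighted items. Our
main observation is that its size is logarithmic in the ratio of the total
weight to the weight of the \emph{most recent} item. In section~\ref{sec:online}
we sample so that this ratio stays bounded forever, and the theorem follows.

\section{A simple weighted summary}
\label{sec:simple}

Fix $\gamma\in(0,1)$. In this section the input is a sequence $S$ of distinct
items $s_1,s_2,\ldots$ with positive integer weights $w_1,w_2,\ldots$. Let $n$
be the total weight inserted so far, and let $R(z,S)$ be the total weight of the
inserted items that are at most $z$. The \emph{birth} $b(s)$ of an item is the
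value of $n$ just before its insertion, and its \emph{age} is $a(s)=n-b(s)$.

\subsection{Our summary}

We keep a sorted list $L$ of some of the items, called \emph{entries}. Each
entry $e$ is stored with its birth and a count $c(e)$. To insert an item $s$ of
weight $w$:
\begin{enumerate}
\item Put $s$ in $L$ with $b(s)=n$ and $c(s)=w$. Add $w$ to $n$.
\item While some entry $e$ has a younger neighbor $f$, on either side, with
  \[
    c(e)+c(f)\le\gamma\,a(e),
  \]
  \emph{merge} $f$ into $e$: add $c(f)$ to $c(e)$ and delete $f$.
\end{enumerate}
The estimated rank of $z$ is $\Rh(z)=\sum_{e\in L,\;e\le z}c(e)$.

For the analysis, say that a new entry \emph{holds} itself, and that a merge
hands everything held by $f$ to $e$. Then each inserted item has exactly one
holder, and $c(e)$ is the weight that $e$ holds. Moreover:
\begin{enumerate}
\item[(A)] No item held by $e$ is older than $e$, because items are only handed
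  to older entries.
\item[(B)] The items held by $e$, other than $e$ itself, weigh at most
  $\gamma\,a(e)$ in total. This was true after the latest merge into $e$, if
  there was one, and ages only grow.
\end{enumerate}

\subsection{Error and size}

\begin{lemma}
  \label{lem:error}
  After every insertion, $|\Rh(z)-R(z,S)|\le\gamma n$ for all $z$.
\end{lemma}
\begin{proof}
  Fix $z$, and call an item a \emph{stray} if it is at most $z$ but its holder
  is greater than $z$. We show by strong induction on the number of insertions
  that the strays weigh at most $\gamma n$. If no entry exceeds $z$, as at the
  start, there are no strays. Otherwise let $e$ be the least entry greater than
  $z$. By (B), the strays held by $e$ weigh at most $\gamma\,a(e)$.

  Every other stray is smaller than $e$ and has a holder greater than $e$. Items
  move only from a deleted entry to its neighbor, so as long as $e$ has been in
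  the list, no item has moved from a holder $\le e$ to a holder $>e$. Hence, just
  before $e$ was inserted, these other strays were already present with holders
  greater than $e$, and so were already strays. By induction they weigh at most
  $\gamma\,b(e)$. The total is at most $\gamma\,a(e)+\gamma\,b(e)=\gamma n$.

  The mirror argument, using the greatest entry $\le z$, shows that the items
  greater than $z$ with holders $\le z$ also weigh at most $\gamma n$. The error
  $\Rh(z)-R(z,S)$ is the difference of these two weights.
\end{proof}

\begin{lemma}
  \label{lem:size}
  After the $k$th insertion,
  $|L|\le1+\frac2\gamma\bigl(1+\ln\frac{n}{w_k}\bigr)$.
\end{lemma}
\begin{proof}
  Item $s_i$ has age $a_i=w_i+\cdots+w_k$. Give it the charge $w_i/a_i$. Since
  $1-x\le\ln(1/x)$, the total charge is
  \[
    1+\sum_{i<k}\Bigl(1-\frac{a_{i+1}}{a_i}\Bigr)
    \;\le\;1+\sum_{i<k}\ln\frac{a_i}{a_{i+1}}
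    \;=\;1+\ln\frac{n}{w_k}.
  \]
  Take two neighboring entries, and let $e$ be the older. They cannot be merged,
  so the items they hold weigh more than $\gamma\,a(e)$. By (A) these items have
  age at most $a(e)$, so their charges sum to more than $\gamma$. There are
  $|L|-1$ neighboring pairs and each item is counted in at most two of them.
  Thus $\gamma(|L|-1)$ is at most twice the total charge.
\end{proof}

\section{An online summary}
\label{sec:online}

By lemma~\ref{lem:size} the list stays short as long as each new item carries a
fixed fraction of the total weight. We arrange this by letting each sample stand
for a fixed fraction of the stream so far.

\subsection{Algorithm description}

Let $\gamma=\ep/3$ and $m=\lceil\gamma^{-2}\ln(2/\delta)\rceil$. Cut the stream
into consecutive blocks, where the block that follows the first $n$ items has
length $w(n)=\max\{1,\lfloor n/m\rfloor\}$. Thus
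\begin{equation}
  \label{eq:block}
  \frac{n}{2m}<w(n)\le\max\Bigl\{1,\frac nm\Bigr\}.
\end{equation}
When a block begins, choose one of its positions uniformly and independently,
and save the item that arrives there. When the block ends, insert that item into
the list of section~\ref{sec:simple}, with the length of the block as its
weight. The list's total weight $n$ is then the number of stream items in
completed blocks.

Given a query $\rho$, return the least entry $y$ with
$\Rh(y)\ge\min\{\rho,n\}$. There is one, because the counts sum to $n\ge1$.
Appendix~\ref{sec:pseudocode} lists the whole algorithm.

\subsection{Error analysis}

Fix a time $t$. The blocks and the value of $n$ at this time are not random. By
\eqref{eq:block} and $m\ge1/\gamma$, the number of items outside completed
blocks is
\begin{equation}
  \label{eq:tail}
  t-n\le w(n)-1\le t/m\le\gamma t .
\end{equation}
We use Hoeffding's inequality \cite[Theorem 2]{H}: if $Z$ is a sum of
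independent variables confined to intervals of lengths $\ell_i$, with
$\sum\ell_i^2\le V$, then $P(|Z-E(Z)|>u)\le2\exp(-2u^2/V)$ for all $u>0$.

\begin{lemma}
  \label{lem:rank}
  For each fixed $z$,
  $P\bigl(|\Rh(z)-R(z,X_n)|>2\gamma t\bigr)\le\delta/2$.
\end{lemma}
\begin{proof}
  Let $S$ be the weighted sequence of samples. The $i$th completed block
  contributes $w_i$ to $R(z,S)$ if its sample is at most $z$, and $0$ otherwise.
  These contributions are independent, and the mean of each is the number of
  items $\le z$ in its block. So $E(R(z,S))=R(z,X_n)$.

  A block of length $1$ contributes a constant. Every other block has
  $w_i\le t/m$, and $\sum w_i\le t$, so we may take $V=t^2/m$. This gives
  \[
    P\bigl(|R(z,S)-R(z,X_n)|>\gamma t\bigr)\le2\exp(-2\gamma^2m)\le\delta/2 .
  \]
  By lemma~\ref{lem:error}, $\Rh(z)$ is always within $\gamma t$ of $R(z,S)$.
\end{proof}

A query can go wrong only if the estimate fails at one of two fixed items.

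\begin{lemma}
  \label{lem:query}
  The answer $y$ to query $\rho$ satisfies
  $P\bigl(|R(y,X_t)-\rho|>\ep t\bigr)\le\delta$.
\end{lemma}
\begin{proof}
  Suppose $R(y,X_t)<\rho-\ep t$, and let $z$ be the greatest item of $X_t$ with
  rank less than $\rho-\ep t$. Then $y\le z$, so by \eqref{eq:tail},
  \[
    \Rh(z)\ge\min\{\rho,n\}\ge\rho-\gamma t,
    \qquad\text{while}\qquad
    R(z,X_n)<\rho-3\gamma t .
  \]
  Suppose instead $R(y,X_t)>\rho+\ep t$, and let $z'$ be the item of $X_t$ with
  rank $\lfloor\rho+\ep t\rfloor$. Then $z'<y$, so by the choice of $y$ and
  \eqref{eq:tail},
  \[
    \Rh(z')\le\rho-1,
    \qquad\text{while}\qquad
    R(z',X_n)\ge\lfloor\rho+\ep t\rfloor-\gamma t>\rho-1+2\gamma t .
  \]
  Neither $z$ nor $z'$ depends on the random choices, and if either does not
  exist then its case cannot occur. By lemma~\ref{lem:rank} each case has
  probability at most $\delta/2$.
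\end{proof}

\subsection{Space and time complexity}

By \eqref{eq:block}, the total weight just after inserting a sample of weight
$w$ is less than $(2m+1)w$. So by lemma~\ref{lem:size}, whatever the random
choices,
\[
  |L|\le K:=1+\frac6\ep\bigl(1+\ln(2m+1)\bigr)
  =O\Bigl(\frac1\ep\log\frac{\ln(2/\delta)}{\ep}\Bigr)
\]
between insertions, and $|L|\le K+1$ during one. Each entry takes $O(1)$ words,
as does the sampler. Together with lemma~\ref{lem:query}, this proves
theorem~\ref{thm:main}. \qed

\medskip
A query is one scan of the list. An insertion also takes $O(K)$ time: a merge
affects only the pairs containing the surviving entry, so it is enough to scan
the pairs in order and step back once after each merge. An item that does not
end a block takes $O(1)$ time. The first $m$ blocks have length $1$ and each
later one multiplies $n$ by more than $1+\frac1{2m}$, so $t$ items take
$O(t+Km\log(2+t/m))$ time in all.

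The analysis uses the block lengths only through \eqref{eq:block}, which remains
true if they are rounded down to powers of two. Fair coins therefore suffice for
the sampling.

\section{Discussion}
\label{sec:discussion}

When the stream length is known, the bound follows from feeding a uniform sample
to GK. The difficulty is an unknown length: a summary that is never restarted
receives unboundedly many samples, and the GK bound grows with their number.

The earlier proofs respond by retiring summaries. Felber and Ostrovsky \cite{FO}
keep several alive at different sampling rates and seed each from its
predecessor. They follow the inherited error through $\log\frac1\ep$
generations, take a union bound over those generations, and cap the sample sizes
to get a worst-case space bound. Karnin, Lang, and Liberty \cite{KLL} pass the
stream through a sampler and a hierarchy of randomized compactors of varying
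capacities into two GK summaries, which are replaced as the hierarchy grows. In
both cases a complete proof must also include an analysis of GK, such as the one
in \cite{GK}, \cite{AJPS}, or \cite{GSWY}.

Our proof is shorter for two reasons. First, lemma~\ref{lem:size} makes retiring
unnecessary. A size bound in terms of the number of insertions, or of the ratio
of total weight to smallest weight, would grow with $t$ on our samples. A bound
in terms of the last weight does not, because the charges of old samples decay
geometrically. There are then no levels, handovers, or overflow events, and
probability enters through one sum of independent variables. Second, the list
does not maintain the upper and lower rank bounds that GK keeps for each entry.
The identity $\text{age}+\text{birth}=n$ in lemma~\ref{lem:error} does their
work, so the deterministic part is brief enough to prove in place.

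Two features of the earlier work, both outside the theorem proved here, are not
recovered. The reduction in \cite{FO} accepts any deterministic summary as a
black box, whereas we need the form of lemma~\ref{lem:size}. And our bound
matches the $O(\frac1\ep\log\log\frac1\delta)$ of \cite{KLL} for
$\delta\le e^{-1/\ep}$, but for constant $\delta$ theirs is smaller by a factor
of $\log\frac1\ep$.

\appendix

\section{Pseudocode for the online summary}
\label{sec:pseudocode}

\begin{algorithm}[H]
  \DontPrintSemicolon
  $\gamma\gets\ep/3$, \ $m\gets\lceil\gamma^{-2}\ln(2/\delta)\rceil$, \
  $n\gets0$, \ $L\gets$ the empty list\;
  \For{$t=1,2,\ldots$}{
    \If{$t=n+1$}{
      $w\gets\max\{1,\lfloor n/m\rfloor\}$\;
      Draw $p$ uniformly from $\{n+1,\ldots,n+w\}$\;
    }
    \If{$t=p$}{
      $s\gets x_t$\;
    }
    \If{$t=n+w$}{
      Put $s$ in $L$, after any equal entries, with $b(s)=n$ and $c(s)=w$\;
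      $n\gets t$\;
      \While{some neighbors $e,f$ have $b(e)<b(f)$ and
        $c(e)+c(f)\le\gamma\,(n-b(e))$}{
        Add $c(f)$ to $c(e)$ and delete $f$\;
      }
    }
    \ForEach{query $\rho$}{
      Output the first entry at which the running sum of counts reaches
      $\min\{\rho,n\}$\;
    }
  }
  \caption{The complete summary.}
\end{algorithm}

\end{document}
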